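\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,eucal,enumitem,tikz-cd}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\A{\mathbb A}
\def\P{\mathbb P}
\def\G{\mathbb G}
\def\V{\mathbb V}
\def\Z{\mathbb Z}
\def\1{\mathbf 1}
\def\CC{\mathcal C}
\def\ph{\mathord-}
\def\id{\mathrm{id}}
\def\pr{\mathrm{pr}}
\def\cl{\mathrm{cl}}
\def\op{\mathrm{op}}
\def\Sm{\mathrm{Sm}}
\def\Sp{\mathrm{Sp}}
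\def\MS{\mathrm{MS}}
\def\Th{\mathrm{Th}}
\def\Nis{\mathrm{Nis}}
\def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spec}{Spec}

\title{Atiyah duality without inverting the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Atiyah duality follows from its simplest instance. Consider a symmetric monoidal functor from smooth schemes to a stable $\infty$-category that satisfies Nisnevich descent, and let $T$ be the reduced image of $\P^1$. If $T$ is dualizable and tensoring with $T$ is conservative, then ambidexterity and Atiyah duality hold for all smooth proper morphisms of derived algebraic spaces. We assume neither invertibility of $T$, nor blowup excision, nor any form of homotopy invariance. Both conditions on $T$ are needed, and Zariski descent does not suffice. The duality theorem of Annala, Hoyois and Iwasa for motivic spectra is a special case. As a further application, a cohomology theory with field coefficients, Nisnevich descent and the K\"unneth formula is finite-dimensional on all smooth proper schemes once its reduced value on $\P^1$ is finite-dimensional and nonzero.
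\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Annala, Hoyois and Iwasa proved ambidexterity and Atiyah duality for smooth projective morphisms in the $\infty$-category $\MS_S$ of motivic spectra \cite[Theorem 1.1]{AHI2}. That $\infty$-category is obtained from Nisnevich sheaves of spectra by imposing blowup excision and inverting $\P^1$. We show here that much less is needed.

Fix a qcqs derived scheme $B$. By a \emph{theory} we mean a stable presentably symmetric monoidal $\infty$-category $\CC$ with a symmetric monoidal functor $h\colon\Sm_B\to\CC$ that sends $\varnothing$ to $0$ and Nisnevich squares to pushout squares. For a qcqs derived algebraic space $S$ over $B$, put
\[
\CC_S=\mathcal P_\Nis(\Sm_S,\Sp)\otimes_{\mathcal P_\Nis(\Sm_B,\Sp)}\CC.
\]
Every morphism $f$ gives an adjunction $f^*\dashv f_*$, and $f^*$ has a left adjoint $f_\sharp$ if $f$ is smooth. For $\CC=\MS_B$ we get $\CC_S=\MS_S$. Let
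\[
T=\cofib\bigl(\infty\colon\1\to h(\P^1)\bigr),
\]
and call $T$ \emph{faithful} if the endofunctor $T\otimes\ph$ of $\CC$ is conservative.

\begin{theorem}\label{thm:main}
Suppose that $T$ is dualizable and faithful. Let $f\colon X\to S$ be a smooth proper morphism of qcqs derived algebraic spaces over $B$, with diagonal $\delta$, and let $\omega_f=\pi_{2\sharp}\delta_*\1_X\in\CC_X$.
\begin{enumerate}
\item \textnormal{(Ambidexterity, Theorem~\ref{thm:ambi})} The object $\omega_f$ is invertible, and there is a canonical isomorphism
\[
f_\sharp(\omega_f^{-1}\otimes\ph)\simeq f_*\colon\CC_X\to\CC_S.
\]
\item \textnormal{(Atiyah duality, Corollary~\ref{cor:atiyah})} If $A\in\CC_X$ is dualizable, then $f_\sharp A$ is dualizable with dual $f_\sharp(A^\vee\otimes\omega_f^{-1})$.
\item \textnormal{(The dualizing object, Theorem~\ref{thm:thom})} If the maps $0,\infty\colon\1\to h(\P^1)$ are homotopic, as they are whenever $T$ is invertible, then $\omega_f$ is the Thom object of $\Omega_f$.
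\end{enumerate}
\end{theorem}

The dualizability of $T$ is the case $X=\P^1_B$, $A=\1$ of (ii). Thus, when $T$ is faithful, it is a necessary and sufficient condition for Atiyah duality. Faithfulness cannot be omitted from Theorem~\ref{thm:main}, but the following statement holds without it.

\begin{theorem}[Corollary~\ref{cor:unfaithful}]\label{thm:main2}
If $T$ is dualizable, then $T\otimes f_\sharp\1_X$ is dualizable for every smooth proper morphism $f\colon X\to S$.
\end{theorem}

With $\A^1$-invariance, ambidexterity is due to Voevodsky, Ayoub \cite{Ayoub} and R\"ondigs \cite{Rondigs} in the projective case, and to Cisinski and D\'eglise \cite{CD} in the proper case. The proof in \cite{AHI2} replaces homotopy purity with the Gysin maps of Tang \cite{Tang}, and Park \cite{Park} has treated the logarithmic setting. Very recently, R.~Zhang \cite[Theorem 1.1]{ZhangR} and B.~Zhang \cite[Theorem C]{ZhangB} constructed six-functor formalisms on $\MS$, which extend the duality theorem to smooth proper morphisms of schemes. The latter work includes a reduction to the projective line for theories with framed transfers. In all of these results the Tate object is invertible. Theorem~\ref{thm:main} recovers duality for smooth proper morphisms in $\MS$ and extends it to algebraic spaces (Corollary~\ref{cor:MS}).

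Our main point, however, is that $T$ need not be invertible. Dualizability is close to invertibility for objects with twisted-trivial braiding, as Campion observed \cite{Campion}, but $T$ is not of this kind in general. It has rank $(r-1)2^r+1$ in the $r$-fold tensor version of Hodge cohomology (Example~\ref{ex:hodge}), and in Example~\ref{ex:finite} the points $0$ and $\infty$ are not even homotopic. Such theories do not factor through $\MS$, so Tang's Gysin maps are not available for them.

\textbf{Part I} contains the proofs of Theorems \ref{thm:main} and~\ref{thm:main2}. Rather than constructing a trace map, we show that $f_*$ commutes with the functors $g^*$ and $g_\sharp$. The steps are as follows:
\begin{itemize}
\item For $\P^1$, the failure of this commutation is annihilated by $T$ (Theorem~\ref{thm:P1}). This is the main step. We degenerate $\P^1\times\P^1$ to the completed normal bundle of its diagonal, and we use the coevaluation of $h(\P^1)$ in this family as a substitute for a Gysin map.
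\item Excision and Chow's lemma carry the result from $\P^1$ to all smooth proper morphisms (Theorem~\ref{thm:proper}).
\item It follows that $f_\sharp\simeq f_*(\omega_f\otimes\ph)$, and the homogeneity of $\P^1$ forces $\omega_f$ to be invertible (Proposition~\ref{prop:invertible}).
\item Deformation to the normal bundle identifies $\omega_f$ (Theorem~\ref{thm:thom}).
\end{itemize}

\begin{remark}
The object $\omega_f$ is the Thom object of the ``tangent microbundle'' $(X\times_SX,\delta)$. It is always Nisnevich-locally isomorphic to the Thom object of $\Omega_f$. We do not know whether it is globally so without the hypothesis in Theorem~\ref{thm:main}(iii).
\end{remark}

In \textbf{Part II} we give applications and show that the hypotheses are sharp. One application is the following finiteness criterion. For $\A^1$-invariant theories with one-dimensional Tate object, statements of this type go back to \cite{CDWeil}.

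\begin{theorem}[Finiteness, Corollary~\ref{cor:finite}]\label{thm:finite-intro}
Let $K$ be a field, and let $H$ be a Nisnevich sheaf of $\mathbb E_\infty$-$K$-algebras on $\Sm_B$ with $H(B)=K$ that satisfies the K\"unneth formula. If $1<\dim_KH^*(\P^1_B)<\infty$, then $\dim_KH^*(X)<\infty$ for every smooth proper $B$-scheme $X$.
\end{theorem}

\subsection*{Conventions and notation}
A \emph{space} is a qcqs derived algebraic space over $B$, and $X^\cl$ is the classical truncation of $X$. Closed subsets are assumed to have quasi-compact complement. We write $\Sm_S$ for the $\infty$-category of smooth $S$-spaces and $h_S\colon\Sm_S\to\CC_S$ for the canonical functor. Pullbacks of objects from a base are often left implicit. We write $\Hom$ for internal Homs and $\map$ for mapping spectra. The functoriality of mates under pasting is used freely; see \cite{HHLN}.

\part{Atiyah duality}

\section{Background on exchange maps}

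Let $(\CC,h)$ be a theory. Every space has a Nisnevich covering by affine schemes, and Nisnevich descent amounts to excision for Nisnevich squares \cite[Theorems 3.4.2.1 and 3.7.5.1]{SAG}. Over a scheme it is therefore immaterial whether $\Sm_S$ consists of schemes or of spaces.

The following facts pass from sheaves to $\CC_S$ by extension of scalars. The functors $f_\sharp$ satisfy base change and the projection formula, so that smooth pullbacks commute with direct images and internal Homs. For a Nisnevich covering sieve of \'etale $X$-spaces, $\1_X$ is a colimit of objects $h_X(U)$ with $U$ in the sieve. In particular, vanishing, dualizability and invertibility are Nisnevich-local properties.

For a closed subset $Z\subset X$, put
\[
R_Z=\cofib\bigl(h_X(X-Z)\to\1_X\bigr).
\]
An object $A\in\CC_X$ is \emph{supported on $Z$} if it vanishes on $X-Z$, or equivalently if $A\to A\otimes R_Z$ is an isomorphism. An \emph{\'etale neighborhood} of $Z$ is an \'etale map $X'\to X$ that is an isomorphism over $Z$.

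\begin{lemma}[Excision]\label{lem:excision}
Let $u\colon X'\to X$ be an \'etale neighborhood of $Z$. Then $u^*$ is an equivalence from objects supported on $Z$ to objects supported on $u^{-1}Z$. Its inverse is given by both $u_\sharp$ and $u_*$.
\end{lemma}

\begin{proof}
The three functors respect the support conditions by smooth base change. Nisnevich excision gives $u_\sharp u^*R_Z\simeq R_Z$, so $u_\sharp u^*A\to A$ is an isomorphism for $A$ supported on $Z$. Let $A'$ be supported on $u^{-1}Z$. The diagonal $\delta$ of $u$ is an open immersion whose image contains the preimage of $Z$. Hence $\pi_1^*A'\simeq\delta_\sharp A'$, and $u^*u_\sharp A'\simeq\pi_{2\sharp}\pi_1^*A'\simeq A'$.
\end{proof}

The next lemma records two devices familiar from the proof of the purity theorem in \cite{MV}.

\begin{lemma}[\'Etale neighborhoods]\label{lem:nbhd}
\leavevmode
\begin{enumerate}
\item Let $Y_1$ and $Y_2$ be \'etale $X$-spaces whose restrictions to a closed subspace of $X$ are identified. Then these restrictions have a common \'etale neighborhood $Y_1\leftarrow Y_3\to Y_2$ over $X$.
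\item Let $X\to S$ be smooth, and let $Z\subset X^\cl$ be a finitely presented closed subspace such that $Z\to S^\cl$ is a closed immersion. Nisnevich-locally on $S$, the subspaces $Z\subset X$ and $Z\times0\subset\A^d_S$ have a common quasi-affine \'etale neighborhood $X\leftarrow U\to\A^d_S$ over $S$. If $Z$ underlies a section of $X$, we can arrange that this section corresponds to the zero section.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph of the identification is open in the restriction of $Y_1\times_XY_2$ to the closed subspace. Remove its complement in that restriction from $Y_1\times_XY_2$.

(ii) Assume $S$ affine and let $x\in S$. If $x\notin Z$, shrink $S$ and take $U=\varnothing$. Otherwise choose an affine \'etale $X$-scheme $U$ to which $\Spec\kappa(x)\to Z$ lifts and which has an \'etale map to $\A^d_S$. The \'etale map $U\times_XZ\to Z$ has a section over the henselization of $Z$ at $x$. After replacing $S$ by an affine Nisnevich neighborhood of $x$, it therefore has a section. Subtracting functions on $S$, we can make the coordinates vanish on this section. Its image is then open and closed in both $U\times_XZ$ and $U\times_{\A^d_S}(Z\times0)$, and we remove the two complements from $U$. For the last assertion, lift the given section to $U$ and translate the coordinates once more.
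\end{proof}

\begin{construction}[The defect]\label{ctr:defect}
A \emph{change of base} over $S$, from $S_1$ to $S_2$, is either $G=g^*$ for an $S$-morphism $g\colon S_2\to S_1$, or $G=g_\sharp$ for a smooth $S$-morphism $g\colon S_1\to S_2$. For each $S$-space $X$ it gives a $\CC_X$-linear functor
\[
G\colon\CC_{X\times_SS_1}\to\CC_{X\times_SS_2}.
\]
These functors preserve colimits and supports, and they commute with $f^*$ and, for $f$ smooth, with $f_\sharp$, where $f$ is any morphism of $S$-spaces. Here and below, we use the same symbols for data over $S$ and for their base changes to $S_1$ and $S_2$.

The \emph{defect} of an $S$-morphism $f\colon X\to Y$ is the cofiber of the exchange map:
\[
\Phi^f_G=\cofib(Gf_*\to f_*G)\colon\CC_{X\times_SS_1}\to\CC_{Y\times_SS_2}.
\]
Like $G$ and $f_*$, it commutes with tensoring by dualizable objects of $\CC$. If $f'$ is the base change of $f$ along $u\colon Y'\to Y$, there is a natural map
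\begin{equation}\label{eqn:restrict}
u^*\Phi^f_G\to\Phi^{f'}_Gu^*,
\end{equation}
which is an isomorphism when $u$ is smooth. For composable morphisms there is a cofiber sequence
\begin{equation}\label{eqn:compose}
\Phi^f_G\pi_*\to\Phi^{f\pi}_G\to f_*\Phi^\pi_G.
\end{equation}
\end{construction}

\begin{definition}
The theory is \emph{geometric} if the objects $h(Y)$ are compact and $\CC$ is generated under colimits by the objects $h(Y)\otimes c$ with $c$ dualizable.
\end{definition}

Suppose that the theory is geometric. The tensor product defining $\CC_S$ is then formed in compactly generated $\infty$-categories and compact-preserving functors. So $\CC_S$ has compact generators $h_S(Y)\otimes c$, where $c\in\CC$ is dualizable and $Y$ is \'etale over some $\A^n_S$. Every $f^*$ preserves compact objects, and hence $f_*$ and $\Phi^f_G$ preserve colimits.

\begin{definition}
Suppose that $T$ is dualizable. An object $A$ is \emph{negligible} if $T\otimes A=0$. A morphism $f\colon X\to S$ is \emph{$T$-proper along} a closed subset $Z\subset X$ if $\Phi^f_G(A)$ is negligible for every change of base $G$ over $S$ and every $A$ supported on the preimage of $Z$. If this holds for $Z=X$, then $f$ is \emph{$T$-proper}.
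\end{definition}

Negligible objects are preserved by $f^*$, $f_\sharp$ and $f_*$. They are also the objects annihilated by $T^\vee$, since a dualizable object $c$ is a retract of $c\otimes c^\vee\otimes c$.

\begin{lemma}\label{lem:formal}
Suppose that the theory is geometric and that $T$ is dualizable.
\begin{enumerate}
\item Being $T$-proper along $Z$ is stable under base change and Nisnevich-local on the target.
\item If $\pi$ is $T$-proper along $Z$ and $f$ is $T$-proper, then $f\pi$ is $T$-proper along $Z$.
\item If $u$ is an \'etale neighborhood of $Z$, then $f$ is $T$-proper along $Z$ if and only if $fu$ is $T$-proper along $u^{-1}Z$.
\item Let $f\colon X\to Y$ be an $S$-morphism such that $\Phi^f_G$ takes negligible values for every change of base $G$ over $S$. Then $f_*A\otimes c\to f_*(A\otimes c)$ has negligible cofiber for all $A\in\CC_X$ and $c\in\CC_S$.
\end{enumerate}
\end{lemma}

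\begin{proof}
Assertion (i) follows from the definition and \eqref{eqn:restrict}, and (ii) follows from \eqref{eqn:compose}. In (iii), Lemma~\ref{lem:excision} shows that $u_*$ is inverse to $u^*$ on objects with the given supports. It thus commutes with $G$ on these objects, and \eqref{eqn:compose} applies again.

In (iv) we may assume that $c=g_\sharp\1$ with $g$ smooth, since $f_*$ commutes with colimits and with tensoring by dualizable objects of $\CC$. The map in question is then the composite
\[
g_\sharp g^*f_*A\simeq g_\sharp f_*g^*A\to f_*g_\sharp g^*A,
\]
whose cofiber is $\Phi^f_{g_\sharp}(g^*A)$.
\end{proof}

\section{The projective line}

We prove in this section that $\P^1$ is $T$-proper. The first two lemmas hold in any theory. Put
\[
\Theta=h(\P^1)/h(\P^1-0)\simeq h(\A^1)/h(\G_m).
\]
Let $e\colon\1\to T$ be induced by the point $0$, and let $\kappa\colon T\to\Theta$ be the collapse map. We define $F$, $I$ and $N$ by the fiber sequences
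\[
F\to\1\xrightarrow{e}T,\qquad I\to\1\xrightarrow{\kappa e}\Theta,\qquad N\to T\xrightarrow{\kappa}\Theta.
\]
Thus $N=h(\P^1-0)/\infty$, the map $F\to\1$ factors through $I$, and there is a commutative square
\begin{equation}\label{eqn:nu}
\begin{tikzcd}
I\ar{r}{\nu}\ar{d}[swap]{i}&h(\G_m)\ar{d}\\
\1\ar{r}{0}&h(\A^1)\rlap.
\end{tikzcd}
\end{equation}

\begin{lemma}\label{lem:null}
The composites $I\otimes I\to\1\xrightarrow{e}T$ and $F\otimes N\to N\to T$ are null.
\end{lemma}

\begin{proof}
By \eqref{eqn:nu}, the composite of $\nu$ with $h(\G_m)\to\1$ is $i$. Consider the map
\[
I\otimes I\xrightarrow{\nu\otimes\nu}h(\G_m\times\G_m)\xrightarrow{x/y}h(\P^1).
\]
The morphism $x/y$ extends to $\A^1\times\G_m$ and has constant value $0$ on $0\times\G_m$. By \eqref{eqn:nu}, our map is therefore $i\otimes i$ followed by the point $0$. Extending instead to $\G_m\times\A^1$, we see that it is also $i\otimes i$ followed by the point $\infty$. This proves the first claim.

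The points $0$ and $\infty$ give homotopic maps $F\to\1\to h(\P^1)\simeq\1\oplus T$. Apply the morphism
\[
\A^1\times\P^1\to\P^1,\quad(a,x)\mapsto x/(ax+1).
\]
At $x=\infty$ it is an isomorphism onto $\P^1-0$, and at $x=0$ it is constant with value $0$. So the map $F\otimes h(\P^1-0)\to T$ factors through the null map $F\to\1\to T$. The second claim follows, as $h(\P^1-0)\to N$ has a section.
\end{proof}

\begin{lemma}[Vanishing criterion]\label{lem:criterion}
Let $M$ be an exact functor from $\CC$ to a stable $\infty$-category. Suppose that $M$ sends the following maps to null maps:
\begin{enumerate}
\item $\id_c\otimes\kappa e\colon c\to c\otimes\Theta$, for every $c\in\CC$;
\item the composite $F\otimes T\to T\to\Theta$.
\end{enumerate}
Then $M(T)=0$.
\end{lemma}

\begin{proof}
By (i), $M(c\otimes I)\to M(c)$ has a section for every $c$, and hence so does $M(c\otimes I\otimes I)\to M(c)$. Lemma~\ref{lem:null} now shows that $M(\id_c\otimes e)$ is null. Thus $M(F\otimes c)\to M(c)$ has a section for every $c$.

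Taking $c=T$ and using (ii), we find that $M(\kappa)$ is null, so that $M(N)\to M(T)$ has a section. Taking $c=N$, we find that $M(F\otimes N)\to M(T)$ has a section. This map is null by Lemma~\ref{lem:null}.
\end{proof}

For the rest of this section, the theory is geometric and $T$ is dualizable. Fix a change of base $G$ over $B$, from $S_1$ to $S_2$. For $U\in\Sm_B$, let $p_U\colon\P^1\times U\to U$ be the projection and let $\Phi_U=\Phi_G^{p_U}$. We omit the index when $U=B$. We have
\begin{equation}\label{eqn:constant}
\Phi_U\,p_U^*=0,
\end{equation}
because $p_{U*}p_U^*=\Hom(h(\P^1),\ph)$ and a $\CC$-linear functor commutes with cotensoring by a dualizable object.

We will apply Lemma~\ref{lem:criterion} to $M=\Phi(A\otimes\ph)$. To verify its second condition, we let correspondences act on the defect.

\begin{construction}[Action of correspondences]\label{ctr:action}
Let $q\colon U\to B$ be smooth. Suppose given, over $B$, a span
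\[
\P^1\xleftarrow{m}D\xrightarrow{\rho}\P^1\times U
\]
with $\rho$ smooth, an object $K\in\CC_D$, and a map $\eta\colon\1\to\rho_\sharp K$. Let $\Lambda=\rho_\sharp(K\otimes m^*(\ph))$. Over $S_1$ and over $S_2$, we have the natural map
\begin{equation}\label{eqn:action}
p_U^*q^*p_*A\xrightarrow{\eta}\rho_\sharp K\otimes p_U^*q^*p_*A\simeq\Lambda(p^*p_*A)\to\Lambda(A),
\end{equation}
which is adjoint to a transformation $q^*p_*\to p_{U*}\Lambda$. Since $G$ commutes with $\Lambda$, compatibly with $\eta$, we get a commutative square
\[
\begin{tikzcd}
q^*Gp_*\ar{r}\ar{d}&Gp_{U*}\Lambda\ar{d}\\
q^*p_*G\ar{r}&p_{U*}\Lambda G\rlap.
\end{tikzcd}
\]
Indeed, both composites are adjoint to the image of \eqref{eqn:action} under $G$. On vertical cofibers this gives
\[
\lambda\colon q^*\Phi\to\Phi_U\Lambda.
\]
By the functoriality of mates, $\lambda$ has the following properties.
\begin{enumerate}[label=(\alph*)]
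\item It is natural in the pair $(K,\eta)$.
\item If the data are pulled back along $u\colon U'\to U$, the new $\lambda$ is $u^*\lambda$ followed by \eqref{eqn:restrict}.
\item If $U=B$ and $m=\rho$, then $\Lambda=\rho_\sharp K\otimes\ph$ and $\lambda=\Phi(\eta\otimes\ph)$.
\end{enumerate}
\end{construction}

\begin{construction}[Degenerating the diagonal]\label{ctr:degeneration}
Let $W=\P^1\times\A^1$, with coordinates $(x,t)$ and first projection $\pr$. Over $\Z$, let $\mathcal E\subset\mathcal O_W^2$ be generated by $t\mathcal O_W^2$ and the tautological line $\mathcal O(-1)$. It is locally free of rank $2$. Let $\bar D\to W$ be the bundle of lines in $\mathcal E$, and let $\sigma$ be its section given by $\mathcal O(-1)$. Let $D\subset\bar D$ be the open locus of lines with nonzero image in $\mathcal O^2$; it contains $\sigma$. Taking the image defines a map $m$, and after base change to $B$ we have a span
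\[
\P^1\xleftarrow{m}D\xrightarrow{\rho}W,\qquad m\sigma=\pr.
\]
It has the following descriptions.
\begin{itemize}
\item Over $t\neq0$, we have $D=\bar D=\P^1\times(\P^1\times\G_m)$, with $m$ and $\rho$ the two projections.
\item Over $t=0$, we have $m=\rho$.
\item Over $x\neq\infty$, the basis $(x,1)$, $(t,0)$ of $\mathcal E$ trivializes $\bar D$. In the resulting fiber coordinate $z$, the section $\sigma$ is $z=0$, the locus $z\neq\infty$ lies in $D$, and $m=x+tz$ on this locus.
\end{itemize}
The object $V=h_W(\bar D)$ is locally $h(\P^1)$, so it is dualizable. We put $K=\rho^*V^\vee\otimes R_\sigma$ and let $\eta$ be the coevaluation followed by the collapse map:
\[
\eta\colon\1\to V^\vee\otimes V\to V^\vee\otimes h_W(\bar D)/h_W(\bar D-\sigma)\simeq\rho_\sharp K.
\]
\end{construction}

\begin{lemma}\label{lem:rigid}
Let $(\xi,\zeta)\colon Y\to\A^1\times\A^n_{S_1}$ be \'etale. Regard $Y$ as a smooth space over $\P^1_{S_1}$ by means of $\xi$, and let $A=h_{\P^1_{S_1}}(Y)$. Then there is an isomorphism
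\[
\rho_\sharp(R_\sigma\otimes m^*A)\simeq\pr^*A\otimes\Theta,
\]
under which the map $\pr^*A\to\rho_\sharp m^*A\to\rho_\sharp(R_\sigma\otimes m^*A)$ induced by $\sigma$ becomes $\id\otimes\kappa e$.
\end{lemma}

\begin{proof}
The left-hand side is the quotient of $h_W(D\times_{m,\P^1}Y)$ by the complement of the preimage of $\sigma$. This preimage is $Y\times\A^1$. It lies in the open subspace $Y_1$ where $x\neq\infty$ and $z\neq\infty$. Compare
\[
Y_1=\{(x,t,z,y)\in\A^3\times Y\mid\xi(y)=x+tz\}\quad\text{and}\quad Y_2=\{(x,t,z,y)\in\A^3\times Y\mid\xi(y)=x\}.
\]
Both are \'etale over $\A^3\times\A^n_{S_1}$ by means of $(x,t,z,\zeta(y))$, being base changes of $(\xi,\zeta)$, and they agree over $z=0$. By Lemma~\ref{lem:nbhd}(i) and Nisnevich excision, their quotients by the locus $z\neq0$ are isomorphic over $W$, compatibly with the inclusions of $z=0$. The quotient for $Y_2$ is $\pr^*A\otimes\Theta$.
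\end{proof}

\begin{theorem}\label{thm:P1}
If the theory is geometric and $T$ is dualizable, then $p\colon\P^1_B\to B$ is $T$-proper.
\end{theorem}

\begin{proof}
The objects $A$ of Lemma~\ref{lem:rigid} and their images under $x\mapsto1/x$ generate $\CC_{\P^1_{S_1}}$ under colimits and tensoring by dualizable objects of $\CC$. So it suffices to show that $T\otimes\Phi(A)=0$ for such an $A$. We check the conditions of Lemma~\ref{lem:criterion} for $M=\Phi(A\otimes\ph)$.

Over $t=1$, the object $\rho_\sharp m^*A$ is $p^*p_\sharp A$. By Lemma~\ref{lem:rigid}, the map $\id\otimes\kappa e\colon A\to A\otimes\Theta$ thus factors through $p^*p_\sharp A$. Its tensor product with any $c\in\CC$ factors through $p^*(p_\sharp A\otimes c)$, and \eqref{eqn:constant} gives Condition (i).

For Condition (ii), apply Construction~\ref{ctr:action} to the data of Construction~\ref{ctr:degeneration}, with $U=\A^1$. The object $\pr^*A$ is extended by zero from the locus $x\neq\infty$, where $V$ is trivialized. Hence Lemma~\ref{lem:rigid} gives
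\[
\Lambda(A)\simeq\pr^*A',\qquad A'=A\otimes h(\P^1)^\vee\otimes\Theta.
\]
Therefore $\Phi_{\A^1}\Lambda(A)\simeq q^*\Phi(A')$, and $\lambda$ is adjoint to a map
\[
\tilde\lambda\colon h(\A^1)\otimes\Phi(A)\to\Phi(A').
\]

We claim that $\tilde\lambda$ is null on $h(\G_m)\otimes\Phi(A)$. Over $\G_m$ we have $D=\bar D$, so the pair $(K,\eta)$ receives a map from the pair formed by $\rho^*V^\vee$ and the coevaluation. By (a) and (b), the restriction of $\lambda$ to $\G_m$ factors through $\Phi_{\G_m}(V^\vee\otimes\rho_\sharp m^*A)$. The argument here is the pullback of $h(\P^1)^\vee\otimes p_\sharp A\in\CC_{S_1}$, so this object vanishes by \eqref{eqn:constant}. This proves the claim.

By \eqref{eqn:nu}, it follows that the composite
\[
I\otimes\Phi(A)\to\Phi(A)\xrightarrow{0^*\lambda}\Phi(A')
\]
is null. The same then holds with $F$ in place of $I$. By (b) and (c), the map $\Phi(\eta|_{t=0}\otimes\id_A)$ factors through $0^*\lambda$. Using once more that $A$ is extended by zero from $x\neq\infty$, we identify $\eta|_{t=0}\otimes\id_A$ with the tensor product of $\id_A$ and the map $\1\to h(\P^1)^\vee\otimes\Theta$ adjoint to the collapse. As $F$ is dualizable, $F\otimes\Phi(A)\simeq M(F)$, and we conclude that $M$ annihilates
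\[
F\to\1\to h(\P^1)^\vee\otimes\Theta.
\]
Since $M$ commutes with tensoring by $h(\P^1)$, it also annihilates $F\otimes h(\P^1)\to\Theta$. This gives Condition (ii), because $h(\P^1)\to T$ has a section. Hence $T\otimes\Phi(A)\simeq M(T)=0$.
\end{proof}

\section{Smooth proper morphisms}

We continue to assume that the theory is geometric and that $T$ is dualizable. By Theorem~\ref{thm:P1} and Lemma~\ref{lem:formal}(i,ii), the projections $(\P^1)^r_S\to S$ are $T$-proper.

\begin{proposition}\label{prop:local}
Let $f\colon X\to S$ be smooth, and let $Z\subset X^\cl$ be a finitely presented closed subspace such that $Z\to S^\cl$ is a closed immersion. Then $f$ is $T$-proper along $Z$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:nbhd}(ii) and~\ref{lem:formal}(i,iii) reduce us to the case of $Z\times0\subset(\P^1)^d_S$.
\end{proof}

\begin{proposition}[Sections]\label{prop:section}
Let $s$ be a section of a smooth separated morphism $q\colon Y\to S$. Then $\Phi^s_G$ takes negligible values for every change of base $G$ over $S$.
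\end{proposition}

\begin{proof}
The object $\Phi^s_G(A)$ is supported on the section. Its image under $q_*$ is negligible, by \eqref{eqn:compose} for $qs=\id$ and Proposition~\ref{prop:local}. So it suffices to show, over any base $S$, that an object $E$ supported on the section vanishes if $q_*E$ does.

By Lemmas \ref{lem:excision} and~\ref{lem:nbhd}(ii), we may assume that $s$ is the zero section of $Y=\A^d_S$. Let $U$ be \'etale over $Y\times\A^n$, with fiber $U_0$ over $s$. Lemma~\ref{lem:nbhd}(i), applied to $U$ and $Y\times_SU_0$, gives $h_Y(U)\otimes R_s\simeq q^*h_S(U_0)\otimes R_s$. For $c\in\CC$ we obtain
\[
\map(h_Y(U)\otimes c,E)\simeq\map(h_Y(U)\otimes R_s\otimes c,E)\simeq\map(h_S(U_0)\otimes c,q_*E)=0.
\]
The objects $h_Y(U)\otimes c$ generate $\CC_Y$, so $E=0$.
\end{proof}

As in \cite{CD}, the passage to proper morphisms uses Chow's lemma. There is no localization sequence here. In its place we use a descendability argument in the sense of \cite{Mathew}, which involves only smooth spaces and closed subsets of them.

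\begin{lemma}\label{lem:chow}
Let $X$ be smooth and proper over an affine scheme $S$. Then there are an integer $r$ and a finitely presented closed subspace $Z\subset X^\cl\times(\P^1)^r$ with the following properties:
\begin{enumerate}
\item the projection $Z\to S^\cl\times(\P^1)^r$ is a closed immersion;
\item there are finitely presented closed subspaces $C_0\supset\dotsb\supset C_l=\varnothing$ of $X^\cl$, with $C_0$ containing all points of $X$, such that $Z\to X^\cl$ has a section over each $C_i-C_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By noetherian approximation, we may assume that $S$ is classical and noetherian. By spreading out and noetherian induction, (ii) then holds as soon as $Z\to X$ is surjective on field-valued points.

Chow's lemma \cite[Theorem IV.3.1]{Knutson} says that a proper algebraic space over $S$ receives a map from a projective $S$-scheme that is an isomorphism over a dense open subspace. By noetherian induction, there is thus a closed subscheme $Z'\subset\P^n_S$ with a map $Z'\to X$ that is surjective on field-valued points. Let
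\[
\Gamma\subset\P^n\times\prod_{i<j}\P^1
\]
be defined by the equations $x_iv_{ij}=x_ju_{ij}$, where $[u_{ij}:v_{ij}]$ are the coordinates on the factors $\P^1$. The map $\Gamma\to\P^n$ is surjective on field-valued points. The map $\Gamma\to\prod\P^1$ is a monomorphism: if two points $x$ and $x'$ with values in a local ring have the same image and $x_i$ is a unit, the equations give $x'_j=x'_ix_j/x_i$ for all $j$. Being proper, it is a closed immersion. We can therefore take $Z=Z'\times_{\P^n}\Gamma$, which is closed in $X\times\prod\P^1$ because $X$ is separated.
\end{proof}

\begin{theorem}\label{thm:proper}
Every smooth proper morphism $f\colon X\to S$ is $T$-proper.
\end{theorem}

\begin{proof}
We may assume $S$ affine. Choose $Z$ as in Lemma~\ref{lem:chow}, and let $\pi\colon X\times(\P^1)^r\to X$ be the projection, which is $T$-proper. The map $f\pi$ factors as
\[
X\times(\P^1)^r\to(\P^1)^r_S\to S,
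\]
so it is $T$-proper along $Z$ by Proposition~\ref{prop:local} and Lemma~\ref{lem:formal}(ii).

Let $G$ be a change of base from $S_1$ to $S_2$. From now on, $X$, $Z$ and $C_i$ denote the base changes to $S_1$. Put $E=\pi_*R_Z$. For $A\in\CC_X$, the sequence \eqref{eqn:compose} shows that $\Phi^f_G(\pi_*(R_Z\otimes\pi^*A))$ is negligible. By Lemma~\ref{lem:formal}(iv), so is $\Phi^f_G(E\otimes A)$. Since $\Phi^f_G$ preserves colimits, it remains to show that $\1_X$ lies in the localizing tensor ideal generated by $E$.

The unit has a finite filtration with graded pieces $h_X(X-C_{i+1})\otimes R_{C_i}$. Fix $i$. Consider the \'etale maps $u\colon U\to X$ with image in $X-C_{i+1}$ for which $\pi$ has a section $\tau$ over $U$ that carries $C=u^{-1}C_i$ into $Z$. They form a Nisnevich covering sieve of $X-C_{i+1}$. Indeed, suppose that $U$ is affine and that the map $C\to(\P^1)^r$ given by Lemma~\ref{lem:chow}(ii) lands in a standard chart $\A^r$; then this map extends to $U$. The $i$th graded piece is therefore a colimit of objects $u_\sharp R_C$ with $u$ in the sieve.

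For such a $u$, we have maps under $\1_U$
\[
u^*E\to\tau^*R_Z=R_{\tau^{-1}Z}\to R_C.
\]
Tensoring with $R_C$ exhibits $R_C$ as a retract of $u^*E\otimes R_C$. Hence $u_\sharp R_C$ is a retract of $E\otimes u_\sharp R_C$.
\end{proof}

\section{Ambidexterity and Atiyah duality}

Let now $(\CC,h)$ be any theory in which $T$ is dualizable. Let $\CC'$ be the Ind-completion of the thick subcategory of $\CC$ generated by the objects $h(Y)\otimes(T^\vee)^{\otimes n}$. It is a geometric theory in which $T$ is dualizable. It comes with a colimit-preserving symmetric monoidal functor to $\CC$, and $\CC_S\simeq\CC'_S\otimes_{\CC'}\CC$.

\begin{corollary}\label{cor:unfaithful}
If $T$ is dualizable and $f\colon X\to S$ is smooth and proper, then $T\otimes h_S(X)$ is dualizable.
\end{corollary}

\begin{proof}
We may replace $\CC$ by $\CC'$. We have $\Hom(T\otimes h_S(X),c)\simeq T^\vee\otimes f_*f^*c$. By Theorem~\ref{thm:proper} and Lemma~\ref{lem:formal}(iv), the canonical map from $T^\vee\otimes f_*\1\otimes c$ to this object is an isomorphism for all $c\in\CC_S$.
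\end{proof}

For the rest of Part I, we assume that $T$ is dualizable and faithful.

\begin{proposition}[Base change and projection formula]\label{prop:exchange}
Let $f$ be a smooth proper morphism to $S$, or a section of a smooth separated morphism to $S$. Then $f_*$ preserves colimits and is $\CC_S$-linear, and $Gf_*\to f_*G$ is an isomorphism for every change of base $G$ over $S$.
\end{proposition}

\begin{proof}
For a space $Y$, let $\bar\CC_Y$ be the quotient of $\CC'_Y$ by the localizing ideal of negligible objects. Pullbacks and their adjoints preserve colimits and negligible objects. They therefore descend to these quotients, together with their adjunctions. On the quotients, the three assertions hold by Theorem~\ref{thm:proper}, Proposition~\ref{prop:section} and Lemma~\ref{lem:formal}(iv). In particular, $f^*\dashv f_*$ and its base changes become adjunctions of presentable $\CC'$-modules. So the assertions persist after applying $\ph\otimes_{\CC'}\CC$.

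It remains to see that $\CC_Y\to\bar\CC_Y\otimes_{\CC'}\CC$ is an equivalence. This functor is the quotient by a localizing subcategory generated by negligible objects. Now the objects $T\otimes c$ generate $\CC$, since an object right orthogonal to all of them is annihilated by $T^\vee$, hence is zero. So $\1$ lies in the localizing ideal generated by $T$, and every negligible object of $\CC_Y$ is zero.
\end{proof}

We define Thom objects and the ambidexterity map by the formulas used in $\A^1$-homotopy theory \cite{Ayoub}, \cite[Section 2.4]{CD}. Ambidexterity twisted by a general dualizing object is studied in a topological setting in \cite{Cnossen}.

\begin{construction}[Thom objects]\label{ctr:thom}
Let $s$ be a section of a smooth separated morphism $q\colon Y\to S$. Put
\[
\Th(Y,s)=q_\sharp s_*\1\in\CC_S.
\]
By Proposition~\ref{prop:exchange}, this object commutes with base change in $S$, and $q_\sharp s_*\simeq\Th(Y,s)\otimes\ph$. Factoring the section of a product through one of the factors, we deduce that
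\[
\Th(Y\times_SY',(s,s'))\simeq\Th(Y,s)\otimes\Th(Y',s').
\]
By Lemma~\ref{lem:excision}, $\Th(Y,s)$ is unchanged if $Y$ is replaced by a separated \'etale neighborhood of $s$.

The \emph{Thom object} of a finite locally free sheaf $\mathcal E$ is $\Th(\mathcal E)=\Th(\V(\mathcal E),0)$, where $\V(\mathcal E)=\Spec\operatorname{Sym}\mathcal E$. For a smooth separated morphism $f\colon X\to S$, we put $\omega_f=\Th(X\times_SX,\delta)$, formed with respect to $\pi_2$.
\end{construction}

The next result is analogous to the theorem that finite-dimensional Hopf algebras are Frobenius algebras \cite{LS}, and its proof likewise rests on translation invariance.

\begin{proposition}\label{prop:invertible}
Every Thom object $\Th(Y,s)$ is invertible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nbhd}(ii), it is locally a tensor power of $L=\Th(\A^1_B,0)$. Let $s\colon B\to\A^1$ be the zero section, $j\colon\A^1\to\P^1$ the inclusion, and $q=pj$. By Proposition~\ref{prop:exchange}, $p_*$ and $s_*$ have right adjoints $p^!$ and $s^!$. Put
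\[
H=\Hom(L,\ph)\simeq s^!q^*\quad\text{and}\quad J=s^*j^*p^!.
\]
We show that these endofunctors of $\CC$ are mutually inverse. Then $L\otimes\ph$ is an equivalence too.

Consider $\tilde p\colon\P^1\times\A^1\to\A^1$ and $\pr\colon\P^1\times\A^1\to\P^1$. Passing to right adjoints in $q_\sharp\tilde p_*\simeq p_*\pr_\sharp$ gives $\tilde p^!q^*\simeq\pr^*p^!$. Hence $\pr^*p^!$ is invariant under every automorphism of $\P^1\times\A^1$ over $\A^1$. Apply this to $(x,a)\mapsto(x+a,a)$ and restrict to $x=0$. We obtain
\begin{equation}\label{eqn:homogeneous}
j^*p^!\simeq q^*J.
\end{equation}
By Lemma~\ref{lem:excision} we have $p_*j_\sharp s_*\simeq p_*j_*s_*\simeq\id$. Passing to right adjoints and using \eqref{eqn:homogeneous}, we get $\id\simeq s^!j^*p^!\simeq HJ$.

The functors $p^!$, $j^*$ and $q^*$ are right adjoints of $\CC$-linear functors, so they commute with $\Hom(L,\ph)$. Thus \eqref{eqn:homogeneous} gives $q^*JH\simeq q^*HJ$. Applying $s^*$, we find that $JH\simeq HJ\simeq\id$.
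\end{proof}

\begin{theorem}[Ambidexterity]\label{thm:ambi}
Let $f\colon X\to S$ be smooth and proper. Then $\omega_f$ is invertible, and there is a canonical $\CC_S$-linear isomorphism $f_\sharp(\omega_f^{-1}\otimes\ph)\simeq f_*$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:exchange}, applied to the change of base $G=f_\sharp$, gives
\[
f_\sharp\simeq f_\sharp\pi_{1*}\delta_*\xrightarrow{\sim}f_*\pi_{2\sharp}\delta_*\simeq f_*(\omega_f\otimes\ph).
\]
The object $\omega_f$ is invertible by Proposition~\ref{prop:invertible}.
\end{proof}

\begin{corollary}[Atiyah duality]\label{cor:atiyah}
Let $f\colon X\to S$ be smooth and proper and let $A\in\CC_X$ be dualizable. Then $f_\sharp A$ is dualizable with dual $f_\sharp(A^\vee\otimes\omega_f^{-1})$.
\end{corollary}

\begin{proof}
By the two projection formulas, $\Hom(f_\sharp A,c)\simeq f_*(A^\vee\otimes f^*c)\simeq f_*(A^\vee)\otimes c$ for all $c\in\CC_S$. So $f_\sharp A$ is dualizable with dual $f_*(A^\vee)$, and Theorem~\ref{thm:ambi} applies.
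\end{proof}

\section{The dualizing object}

The points $0,\infty\colon\1\to h(\P^1)$ are homotopic if and only if $e\colon\1\to T$ is null.

\begin{lemma}\label{lem:e}
If $T$ is invertible, then $e$ is null.
\end{lemma}

\begin{proof}
The endomorphisms $a(x)=x+1$ and $b(x)=x^2/(x-1)$ of $\P^1_\Z$ fix $\infty$. They commute up to homotopy on $T$, since $\pi_0\map(T,T)\simeq\pi_0\map(\1,\1)$ is commutative. We have $b(0)=0$ and $b(a(0))=\infty$. Hence $ae=abe=bae=0$, and $a$ is invertible.
\end{proof}

Deformation to the normal bundle is the standard way to identify a dualizing object; see for example \cite{MV,Zavyalov}. To compare its fibers, we prove a form of weighted homotopy invariance, in the spirit of \cite[Section 4]{AHI1}.

\begin{theorem}\label{thm:thom}
Suppose that $e$ is null. Let $s$ be a section of a smooth separated morphism $Y\to S$, with conormal sheaf $\mathcal N$. Then there is a canonical isomorphism $\Th(Y,s)\simeq\Th(\mathcal N)$. In particular, $\omega_f\simeq\Th(\Omega_f)$ for every smooth separated morphism $f$.
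\end{theorem}

\begin{proof}
Under multiplication, $Q=h(\A^1)/0$ is a commutative algebra over $h(\G_m)$. Since $e$ is null, $I\to\1$ has a section. So \eqref{eqn:nu} provides an element $\1\to h(\G_m)$ with image $1$ in $\1$ and image $0$ in $Q$. Therefore
\begin{equation}\label{eqn:weight}
\1\otimes_{h(\G_m)}Q=0.
\end{equation}

Let $D(Y)\to\A^1_S$ be the deformation to the normal bundle \cite{KR}, that is, the blowup of $Y\times\A^1$ in $S\times0$ minus the strict transform of $Y\times0$. It is smooth, separated and $\G_m$-equivariant, and it has an equivariant section. Its fiber over $1$ is $(Y,s)$. Its fiber over $0$ is $(\V(\mathcal N),0)$, with $\G_m$ acting by inverse scaling. The construction preserves \'etale neighborhoods of the section.

For a $\G_m$-space $U$, put $\CC_U^{\G_m}=\lim_{[n]\in\Delta}\CC_{\G_m^n\times U}$. Since Thom objects commute with base change, $D(Y)$ and $D(\V(\mathcal N))$ define invertible objects $L_1,L_2\in\CC^{\G_m}_{\A^1_S}$, together with an isomorphism $0^*L_1\simeq0^*L_2$ in $\CC_S^{\G_m}$. By Lemma~\ref{lem:nbhd}(ii), $L_1$ and $L_2$ are isomorphic Nisnevich-locally on $S$.

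We claim that
\[
0^*\colon\map(L_i,L_j)\to\map(0^*L_i,0^*L_j)
\]
is an isomorphism for $i,j\in\{1,2\}$. Both sides satisfy Nisnevich descent in $S$, so we may assume that $L_i\simeq L_j$. By invertibility, we may then assume that both are $\1$. In this case the fiber of the map is
\[
\lim_{[n]\in\Delta}\map_{\CC_S}\bigl(h(\G_m)^{\otimes n}\otimes Q,\1\bigr)\simeq\map_{\CC_S}\bigl(\1\otimes_{h(\G_m)}Q,\1\bigr),
\]
which vanishes by \eqref{eqn:weight}. The isomorphism over $0$ thus lifts uniquely to an isomorphism $L_1\simeq L_2$, and we restrict the latter to the fiber over $1$.
\end{proof}

\part{Applications}

\section{Motivic spectra and cohomology theories}

For a scheme $S$, the $\infty$-category $\MS_S$ of \cite{AHI2} is obtained from $\mathcal P_\Nis(\Sm_S,\Sp)$ in two steps. One divides by the localizing ideal generated by the total cofibers of the blowup squares of $0\subset\A^n_S$, and one inverts $T$. Both steps commute with extension of scalars. So $\MS_S=\CC_S$ for the theory $\CC=\MS_\Z$ over $B=\Spec\Z$, and we take this as the definition of $\MS_S$ for algebraic spaces. For a finite locally free sheaf $\mathcal E$, the object
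\[
\Sigma^{\mathcal E}\1=h_S(\P(\mathcal E\oplus\mathcal O))/h_S(\P(\mathcal E))
\]
is invertible \cite[Section 2]{AHI2}.

\begin{corollary}[Atiyah duality for motivic spectra]\label{cor:MS}
For every smooth proper morphism $f\colon X\to S$ of qcqs derived algebraic spaces, there is a canonical isomorphism $f_\sharp\Sigma^{-\Omega_f}\simeq f_*\colon\MS_X\to\MS_S$. If $A\in\MS_X$ is dualizable, then $f_\sharp A$ is dualizable with dual $f_\sharp\Sigma^{-\Omega_f}A^\vee$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to identify $\Th(\mathcal E)$ with $\Sigma^{\mathcal E}\1$. Let $q$ be the structure map of $\P(\mathcal E\oplus\mathcal O)$, and let $s$ be the zero section. The unit $\1\to s_*\1$ induces a map
\[
\theta\colon\Sigma^{\mathcal E}\1\to q_\sharp R_s\to q_\sharp s_*\1\simeq\Th(\mathcal E).
\]
To see that $\theta$ is an isomorphism, we may work over a scheme. There we have the Gysin transformation $q_\sharp\to\Sigma^{\mathcal E}s^*$ of \cite[Construction 2.6]{AHI2}. With the counit $s^*s_*\1\to\1$, it gives a map $\Th(\mathcal E)\to\Sigma^{\mathcal E}\1$. By naturality, its composite with $\theta$ is the map that the Gysin map of $s$ induces on the quotient by $\P(\mathcal E)$. This is an isomorphism by Tang's normalization theorem \cite[Theorem 2.3(iii)]{AHI2}.

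Thus $\theta$ has a retraction $\theta'$. As $\Th(\mathcal E)$ is invertible, $\theta\theta'$ is multiplication by some $a\in\pi_0\map(\1,\1)$. Then $a$ acts on the invertible object $\Sigma^{\mathcal E}\1$ as $\theta'\theta\theta'\theta=\id$, so $a=1$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:MS} also holds for derived schemes that are not qcqs. The maps in its proof and in those of Theorems \ref{thm:ambi} and~\ref{thm:thom} are defined in that generality, and their invertibility is Zariski-local. Taking $A=\Sigma^\xi\1_X$ then gives the statement of \cite[Theorem 1.1]{AHI2}, which we have not used. We do not compare our isomorphism with the one constructed there.
\end{remark}

\begin{corollary}[Finiteness]\label{cor:finite}
Let $\mathcal D$ be an idempotent-complete stable symmetric monoidal $\infty$-category, with tensor product exact in each variable. Let $H\colon\Sm_B^\op\to\mathcal D$ be a symmetric monoidal functor satisfying Nisnevich excision. If the reduced object $\tilde H(\P^1)$ is dualizable, then so is $\tilde H(\P^1)\otimes H(X)$ for every smooth proper $X$ over $B$. In particular, Theorem~\ref{thm:finite-intro} holds.
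\end{corollary}

\begin{proof}
Passing to a thick monoidal subcategory, we may assume that $\mathcal D$ is small. Apply Corollary~\ref{cor:unfaithful} to $\CC=\Ind(\mathcal D^\op)$. Its unit is compact, so all of its dualizable objects lie in $\mathcal D^\op$. If $\mathcal D$ is the derived $\infty$-category of a field and $\tilde H(\P^1)\neq0$, then a shift of $H(X)$ is a retract of $\tilde H(\P^1)\otimes H(X)$.
\end{proof}

In the following two examples finiteness is classical. They show that Theorem~\ref{thm:main} applies to theories that do not factor through $\MS$.

\begin{example}[Tensor powers of Hodge cohomology]\label{ex:hodge}
Let $B=\Spec k$ for a field $k$, let $r\geq1$, and put
\[
H_r(X)=\mathrm R\Gamma\Bigl(X,\bigl(\textstyle\bigoplus_i\Omega^i_X[-i]\bigr)^{\otimes_{\mathcal O_X}r}\Bigr).
\]
This functor satisfies Nisnevich descent and the K\"unneth formula, so it defines a theory as in the proof of Corollary~\ref{cor:finite}. Its reduced cohomology on $\P^1$ is a sum of $\binom rj$ copies of $H^1(\P^1,\mathcal O(-2j))$ in degree $j+1$, for $1\leq j\leq r$. The total dimension is $(r-1)2^r+1$, and $e$ is null for degree reasons. All of Theorem~\ref{thm:main} applies, although $T$ is invertible only for $r=1$.
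\end{example}

\begin{example}[Finite local rings]\label{ex:finite}
Let $B=\Spec\Z$, let $R$ be a finite local ring, and put $h(X)=\Sigma^\infty_+X(R)\in\Sp$. Then $T$ is a sum of at least two spheres, and $e$ is the inclusion of a summand. Parts (i) and (ii) of Theorem~\ref{thm:main} apply, although this theory is not even $\P^1$-homotopy invariant.
\end{example}

\section{Sharpness of the hypotheses}

\begin{proposition}
Let $B=\Spec\mathbb C$ and let $E$ be an elliptic curve.
\begin{enumerate}
\item There is a theory $(\CC,h)$ in which $T=0$ and $h(E)$ is not dualizable.
\item There is a symmetric monoidal functor $h'$ from smooth $\mathbb C$-schemes to $\CC$, satisfying Zariski excision, for which $T$ is invertible and $h'(E)$ is not dualizable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Connected smooth $\mathbb C$-schemes are closed under products. Let $\CC$ consist of the presheaves of spectra on them that invert all open immersions. This is a symmetric monoidal localization of the $\infty$-category of presheaves. For connected $X$, let $h(X)$ be the localization of the presheaf $U\mapsto\Sigma^\infty_+X(U)$, and extend $h$ additively. In a Nisnevich square over a connected scheme, either the open immersions are dense or the \'etale maps are isomorphisms. So $(\CC,h)$ is a theory. We have $\Theta=0$, whence $T=0$ by Lemma~\ref{lem:criterion} with $M=\id$.

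The unit of $\CC$ is the constant presheaf $\mathbb S$. Since $U\times E$ is connected whenever $U$ is, the dual of $h(E)\to\1$ is an isomorphism. If $h(E)$ were dualizable, $h(E)\to\1$ would itself be an isomorphism. But rational maps from smooth schemes to $E$ are defined everywhere, so $U\mapsto\Sigma^\infty_+E(U)$ is already local, and its value at the point is not $\mathbb S$.

(ii) For connected $X$, put $h'(X)=\Sigma^\infty_+X^{\mathrm{an}}\otimes h(X)$, where $X^{\mathrm{an}}$ is the associated complex manifold, and extend additively. This functor is symmetric monoidal. It satisfies Zariski excision, because the nonempty open subschemes of a connected $X$ are connected and $h$ is constant on them. The reduced image of $\P^1$ is $\Sigma^2\1$. Finally, $h'(E)$ is not dualizable, since it has $h(E)$ as a retract.
\end{proof}

\end{document}
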